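# Insulating ground state of dilute Coulomb fermions in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spinless fermions with unscreened Coulomb repulsion on a disordered $L\times L$ lattice have an insulating ground state when their number is at most $L^2/(\ln L)^C$. The disorder strength is fixed but arbitrary, and the estimates are uniform in the interaction. At every fixed $r_s$, the persistent currents and the one body density matrix decay exponentially, on a length bounded by a power of $\ln L$. For arbitrarily large $r_s$ the decay is at least a stretched exponential. At these fillings, no metal lies between the Fermi glass and the Wigner crystal. The limit $L\to\infty$ at fixed filling is not reached.

**Keywords:** Anderson localization, Coulomb interaction, persistent currents

## 1 Introduction

Scaling theory predicts that any amount of disorder localizes independent electrons in two dimensions [1], and a proof for the Anderson model has recently been announced [2]. Dilute two-dimensional electron systems nevertheless show metallic transport [3], so one must ask whether repulsion changes the nature of the ground state. Waintal, Benenti and Pichard (WBP) [4] argued that it does. They computed persistent currents in $6\times6$ clusters and performed finite size scaling with $N=3,4,5$ particles at filling $5\times10^{-3}$. From these data they inferred a metal of spinless fermions at intermediate values of $r_s$, the ratio of Coulomb to Fermi energy.

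Later work has not decided the question: (1) Exact diagonalization [5] and fixed-node Monte Carlo with up to 36 particles [6] found no such metal, but are limited in size and in $r_s$; (2) Localization has been proved for a fixed number of particles, with interactions decaying much faster than $1/r$ [7–10]. In [10], for instance, a decay $r^{-p}$ in dimension $d$ requires $N<(p+8d)/48d$; (3) The proofs known to us in which $N$ grows with the volume concern one-dimensional systems [11–13] or the Hartree–Fock approximation [14].

We treat the WBP model without approximation, for all interaction strengths and for $N$ within a power of $\ln L$ of the volume. With unit hopping, and up to an additive constant, the Hamiltonian of $N$ fermions on the torus $(\mathbb Z/L\mathbb Z)^2$ is

$$H=\sum_i h_i+U\sum_{i<j}K(x_i-x_j),\qquad \langle u,hu\rangle=\sum_{\langle xy\rangle}|u_x-e^{iA_{xy}}u_y|^2+\sum_xv_x|u_x|^2. \tag{1}$$

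Here $K(x)=1/|x|$, and $|x|$ is the shortest Euclidean length on the torus. We set $K(0)=1$, which does not affect $H$. The $v_x$ are independent and uniform on $[0,W]$. The phase $A_{xy}$ equals $\pm\phi_1$ on the seam of bonds closing the torus longitudinally, $\pm\phi_2$ on the transverse seam, and zero elsewhere. The filling is $n_e=N/L^2$, and $r_s=U/(2\sqrt{\pi n_e})$.

## 2 Persistent currents

Let $E=E(\phi)$ be the ground state energy. The longitudinal and transverse currents of a ground state are $I_l=-\langle\partial H/\partial\phi_1\rangle$ and $I_t=-\langle\partial H/\partial\phi_2\rangle$. In a diffusive metal they decrease as a power of $L$. We write $\ell=\ln L$.

**Theorem.** *There is an absolute constant $C_*$ with the following property. Let $W>0$, $L\ge L_0(W)$ and $N\le L^2/\ell^{C_*}$, and let $U\ge0$ and $\phi$ be arbitrary. With probability at least $1-e^{-\ell^2/10}$, every ground state satisfies*

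$$|I_l|,\ |I_t|\le e^{-(L/\xi)^\alpha},\qquad |\langle c^\dagger_xc_y\rangle|\le3\,e^{-(|x-y|/\xi)^\alpha}\quad\text{for all }x,y. \tag{2}$$

*Here $\xi=\ell^{35}$, with $\alpha=1$ if $U\le\ell^{40}$ and $\alpha=1/2$ otherwise. On the same event, $E(\phi')-E(\phi)\le e^{-(L/\xi)^\alpha}$ for all $\phi'$.*

The case $\alpha=1$ contains every fixed $r_s$. At a fixed small filling, the theorem covers all sizes $L_0(W)\le L\le\exp(n_e^{-1/C_*})$.

The proof has three steps. Section 3 bounds the local chemical potential, whatever the positions of the other charges. Section 4 uses this bound to find a network of energy barriers. Section 5 shows that the number of particles between barriers is frozen, and derives (2).

Below, $C$ and $c$ are absolute positive constants which may change from line to line, and $L$ is large depending only on $W$. We use the scales

$$\delta=e^{-\ell^2/2},\quad m=\lceil\ell^2\rceil,\quad b=\lceil\ell^{10}\rceil,\quad R=\ell^{13},\quad\kappa=4\ell^2/b,\quad g=\ell^5/b^2 .$$

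Errors $o(\delta)$ are uniform in $U$, $N$, $\phi$ and $v$.

We regard $H$ as a quadratic form on functions of $N$ labelled, distinct positions $X$. Operator inequalities refer to antisymmetric functions. A *hop* $X\to X'$ moves one particle to an empty neighbouring site, and $\Delta f=f(X')-f(X)$.

Two standard estimates will be needed [15,16]. If real functions $\chi_\lambda$ satisfy $\sum_\lambda\chi_\lambda^2=1$, then

$$\langle\Phi,H\Phi\rangle\ge\sum_\lambda\langle\chi_\lambda\Phi,H\chi_\lambda\Phi\rangle-\langle\Phi,\Gamma\Phi\rangle,\qquad\Gamma(X)=\tfrac12\sum_{X'}\sum_\lambda(\Delta\chi_\lambda)^2. \tag{3}$$

If $\Psi$ is a ground state, $F$ is real and symmetric with $|\Delta F|\le1$, and $\Phi=e^F\Psi$, then

$$\langle\Phi,(H-E)\Phi\rangle\le\Big\langle\Phi,\sum_{X'}(\Delta F)^2\,\Phi\Big\rangle. \tag{4}$$

In each case the quantity to be bounded is a sum over hops, in which the matrix element of $H$ is multiplied by $-\frac12\sum_\lambda(\Delta\chi_\lambda)^2$ or by $1-\cosh\Delta F$. One then uses $2|\Phi(X)\Phi(X')|\le|\Phi(X)|^2+|\Phi(X')|^2$.

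When $(\chi_\lambda)=\mathbf p/|\mathbf p|$ for a vector-valued function $\mathbf p$, we have

$$\Gamma\le2\sum_{X'}|\Delta\mathbf p|^2/|\mathbf p|^2. \tag{5}$$

## 3 Local chemical potential

By a tiling at scale $k$ we mean a grid of rectangles with sides between $k$ and $2k$.

**Lifshitz estimates.** We begin with the usual band tail arguments [17]. Let $w$ be the least integer with $w^2\ln w\ge50\ln\ell$, and tile the torus by *boxes* at scale $w$. A box is *shallow* if $v_x<w^{-2}$ on more than half of its sites. This has probability at most $(4/Ww^2)^{w^2/2}\le\ell^{-25}$.

On a box which is not shallow, let $f=|u|$ have mean $\bar f$. Comparing $f$ with $\bar f$ on the sites where $v_x\ge w^{-2}$ gives

$$\sum f^2\le4w^2\sum vf^2+5\sum(f-\bar f)^2 .$$

The Poincaré inequality bounds the last sum by $Cw^2\sum|\nabla f|^2$. Dropping the bonds between boxes, we obtain

$$h\ge\gamma\,\mathbf 1[\text{boxes which are not shallow}],\qquad\gamma=c/w^2 . \tag{6}$$

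Note that $c/\ln\ell\le\gamma\le1$.

A *well* is a square of side $w_1=\lceil\pi\sqrt{32/\gamma}\,\rceil$ on which $v\le\gamma/16$. After a gauge transformation, the lowest Dirichlet mode of the square is a normalized orbital with $\langle u,hu\rangle\le\gamma/8$. A given square is a well with probability $(\gamma/16W)^{w_1^2}\ge e^{-Cw^2\ln w}\ge\ell^{-C}$.

Put $s_0=\lceil\ell^{C_0}\rceil$, with $C_0\ge50$ a sufficiently large absolute constant, and tile the torus by *blocks* at scale $s_0$. With probability at least $1-\delta^2$, every block $k$ contains a well $B_k$, whose orbital we call $u_k$. We assume this from now on. We take $C_*=5C_0+1$, so that $n_e\le s_0^{-5}$.

**Moving a charge.** We next move a charge to a randomly chosen well without raising its Coulomb energy appreciably. The use of a mean value inequality for this purpose goes back to Lieb's separation argument for classical charges; see [18,19].

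**Lemma 1.** *Let $s_0^3\le s\le L$, and let $x$ be a site. There are probabilities $p_k$ such that, for every site $z$ and with $r=|x-z|$,*

$$\sum_kp_k\sum_y|u_k(y)|^2K(y-z)\le K(x-z)\Big(1-\tfrac14\mathbf 1[r\le s_0]\Big)-\frac{cs}{(s+r)^2}+\frac{Cs\ell^2}{L^2}, \tag{7}$$

$$\sum_kp_k\,\mathbf 1[\operatorname{dist}(z,B_k)\le1]\le\frac{Cs_0^2}{(s+r)^2}. \tag{8}$$

*Proof.* Let $\sigma=\min(L,s/\tau)$, with $\tau$ uniform on $(0,1)$. Given $\sigma$, draw $\eta\in\mathbb R^2$ from the Poisson kernel $\sigma/[2\pi(\sigma^2+\|\eta\|^2)^{3/2}]$, where $\|\cdot\|$ is the planar norm. Let $p_k$ be the probability that the site nearest to $y'=x+\eta$ lies in block $k$. Summing over periodic images, the density of $y'$ on the torus is at most $C/(s+|y'-x|)^2$. This gives (8).

Let $e$ be a shortest representative of $x-z$. Since $1/r$ is harmonic in three dimensions, the mean of $1/\|e+\eta\|$ at fixed $\sigma$ is $(r^2+\sigma^2)^{-1/2}$. We now compare the plane with the torus.

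For $\|\eta\|\le L/4$, the planar and toral lengths of $e+\eta$ either coincide, or are both at least $L/4$ and differ by at most $2\|\eta\|$. Their inverses thus differ by at most $C\|\eta\|/L^2$, which contributes at most $C\sigma\ell/L^2$ to the mean. The part $\|\eta\|>L/4$ has density at most $C\sigma/L^3$ on the torus, and contributes at most $C\sigma/L^2$. As $\mathbb E\sigma\le s(1+\ell)$,

$$\mathbb E\,|y'-z|^{-1}\le\mathbb E\,(r^2+\sigma^2)^{-1/2}+Cs\ell^2/L^2 .$$

If $r\le s/2$, the first term on the right is at most $1/s\le K(x-z)/2$. If $r>s/2$, then $\sigma\ge r$ with probability $\min(1,s/r)$, so that term is at most $1/r-cs/(s+r)^2$. In both cases we obtain the right side of (7).

It remains to replace $y'$ by a site $y$ of the same block. We have

$$K(y-z)\le|y'-z|^{-1}+Cs_0^2/(s_0+|y'-z|)^2 .$$

Split the mean of the last term at $|y'-z|=(s+r)/2$ and use the density bound. The mean is at most $Cs_0^2\ell/(s+r)^2$. Since $s\ge s_0^3$, this is absorbed by halving $c$. ∎

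For a set $Z$ of at most $N$ sites, let $H(Z)$ describe $N-|Z|$ fermions which avoid $Z$, with a fixed charge at each site of $Z$. It contains the one body energy of the mobile fermions and the Coulomb energy of all $N$ charges. Let $E(Z)$ be its lowest eigenvalue, so that $E(\emptyset)=E$.

**Lemma 2.** *If $|Z|<N$ and $x\notin Z$, then*

$$H(Z\cup\{x\})\ge E(Z)-\mu+G_x,\qquad\mu=\frac\gamma4+\frac{1+U}{s_0},\qquad G_x=\frac U4\sum_{j:\,|x-x_j|\le s_0}K(x-x_j), \tag{9}$$

*where $j$ runs over the other $N-1$ charges. In particular, $E(Z)\ge E-|Z|\mu$ for $|Z|\le N$.*

*Proof.* Let $H'$ be the Hamiltonian of $N-|Z|-1$ fermions avoiding $Z$, including the Coulomb energy of the $N-1$ charges $x_j$. For every site $y$ put

$$V_y=U\sum_jK(y-x_j),\qquad A_y=H'+V_y-E(Z).$$

On configurations avoiding $x$, the form $A_x$ coincides with $H(Z\cup\{x\})-E(Z)$. Let $\mu_*\ge0$ be the smallest number such that $A_y\ge-\mu_*$ for all $y$.

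Let $P_k$ project onto configurations with no charge in $B_k$, and let $\nu_k$ count the charges within distance 1 of $B_k$. Put $\bar A_k=\sum_y|u_k(y)|^2A_y$. Adding a fermion in $u_k$ to a state in the range of $P_k$ gives a trial state for $H(Z)$. Hence $\bar A_k\ge-\gamma/8$ on that range. On its complement, $\bar A_k\ge-\mu_*$. The two subspaces are coupled by hops across the boundary of $B_k$, and a configuration has at most $4\nu_k$ such hops. Therefore

$$\bar A_k\ge-\gamma/8-\mu_*(1-P_k)-4\nu_k .$$

Apply Lemma 1 at an arbitrary site $x$, with $s=\min\{L,\ s_0^3\max(1,1/U)\}$. Put

$$S=\sum_j(s+|x-x_j|)^{-2},\qquad\beta=\sum_kp_k\nu_k .$$

By (8), $\beta\le Cs_0^2S$. Averaging the bound on $\bar A_k$ and using (7),

$$A_x-G_x\ge-\gamma/8-\mu_*\min(1,\beta)-4\beta+cUsS-Cn_eUs\ell^2. \tag{10}$$

The right side is a function of the configuration. Let $\theta=Cn_es_0^3\ell^2(1+U)$, with $C$ large. There are three cases.

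- If $s=L$, then $S\le n_e$ and $\beta\le Cn_es_0^2\le1/2$. The right side of (10) is at least $-\gamma/8-\theta-\mu_*/2$.
- If $s<L$, then $Us\ge s_0^3$, so half of $cUsS$ is at least $4\beta$. For $\beta\le1/2$ we get the same bound.
- If $s<L$ and $\beta>1/2$, the other half of $cUsS$ is at least $cUs/s_0^2$. This exceeds $1+\gamma/8+Cn_eUs\ell^2$, so the right side is at least $1-\mu_*$.

Thus, for every $x$,

$$A_x-G_x\ge-\max\{\gamma/8+\theta+\mu_*/2,\ \mu_*-1\}.$$

Since $G_x\ge0$, minimality of $\mu_*$ forces $\mu_*\le\gamma/4+2\theta$. The maximum is then at most $\gamma/4+2\theta\le\mu$. ∎

We will use (9) on wave functions which are antisymmetric only in some of the variables. The remaining, *tagged*, variables are treated as fixed charges, and their one body energies are counted separately. This follows the Schrödinger inequalities of [20].

## 4 Energy barriers

Tile the torus by *cells* at scale $b$. Distances between cells are counted in cells, in the maximum norm. A set of cells is *$j$-connected* if its members are linked by chains, within the set, with steps of length at most $j$.

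**Lemma 3.** *Let some cells be declared bad at random. Suppose that any 9-connected set of $m$ cells, at mutual distances at least 3, is entirely bad with probability at most $m\,\ell^{-(m-1)}$. Then, with probability at least $1-\delta^2$, every 5-connected set of bad cells has fewer than $25m$ members.*

*Proof.* In a 5-connected set, a maximal subset with mutual distances at least 3 is 9-connected and contains at least $1/25$ of the members. If it has $m$ or more members, it contains a 9-connected set of exactly $m$. There are at most $L^2C^m$ such sets, and a union bound applies. ∎

Call $x$ an *edge site* if $v_x\notin[2W/\ell,\ W-2W/\ell]$. Call a bond *inner* if neither end is an edge site. Except with probability $L^24^m2^{m+1}(4/\ell)^{m/4}\le\delta^2$,

$$\text{every self-avoiding path of }m\text{ bonds has at least }m/2\text{ inner bonds.} \tag{11}$$

We assume (11). In each regime below, certain cells will be *blocked*. A cell is *far* if no blocked cell lies within distance 2 of it.

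**Moderate interaction, $U\le\ell^{40}$.** Here $\mu\le\gamma/3$. A cell is bad, and blocked, if it meets a shallow box. This has probability at most $5\ell^{-5}$, independently for cells at distance at least 3. Lemma 3 therefore applies.

Let $d_0(x)$ be the graph distance to the far cells, and put

$$a(x)=2^{-1/2}\big(e^{-\kappa d_0(x)}-\delta^2\big)_+ .$$

This function vanishes for $d_0\ge b/4$, hence on all shallow boxes. Across a bond it changes by at most $2\kappa(a+\delta^2)$, and so does $\sqrt{1-a^2}$. For $T\subset\{1,\dots,N\}$ set

$$\chi_T=\prod_{i\in T}a(x_i)\prod_{i\notin T}\sqrt{1-a(x_i)^2}.$$

These functions have $\sum_T\chi_T^2=1$ and $\Gamma\le C\kappa^2\sum_ia(x_i)^2+o(\delta)$.

The function $\chi_T\Phi$ is antisymmetric in the variables outside $T$. By Lemma 2 and (6), its energy above $E$ is at least $|T|(\gamma-\mu)\|\chi_T\Phi\|^2$. Since $\sum_T|T|\chi_T^2=\sum_ia(x_i)^2$ and $\kappa^2\ll\gamma$, (3) yields

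$$H-E\ge\frac\gamma5N_{\rm far}-o(\delta), \tag{12}$$

where $N_{\rm far}$ is the number of particles in far cells.

**Strong interaction, $U>\ell^{40}$.** Repulsion may now push particles out of the band tail. It also keeps them apart. Let $\Pi$ be the indicator that two particles are within distance $R$. We claim that

$$H-E\ge R^2\,\Pi-o(\delta). \tag{13}$$

To prove this, put

$$\omega(r)=(e^{-(r-R)_+}-\delta^2)_+,\qquad y_i=\sum_{j\ne i}\omega(|x_i-x_j|),\qquad y=\sum_iy_i .$$

Use (3) with $\mathbf p=(1,\sqrt{y_1},\dots,\sqrt{y_N})$. A hop of particle $j$ has

$$|\Delta\mathbf p|^2\le\sum_i|\Delta y_i|\le4(y_j+N\delta^2).$$

By (5), $\Gamma\le Cy/(1+y)+o(\delta)$.

The first component of $\mathbf p$ is symmetric and gives a nonnegative energy. In the component $\sqrt{y_i}$ we tag particle $i$. Where $y_i>0$, this particle has a neighbour within $2R$, so $G_{x_i}\ge U/8R$. Using (9), $h_i\ge0$ and $\mu\le1+2U/s_0$, we find

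$$H-E\ge\frac U{10R}\,\frac y{1+y}-o(\delta).$$

As $y\ge1$ when $\Pi=1$, (13) follows.

For a cell $c$, let $D_c$ be the union of $c$ and its eight neighbours. Let $O_c$ be the set of sites within distance $R/2$ of $c$ in the maximum norm. Let $\mathcal H_c$ be the space of states with exactly one particle in $O_c$, that particle lying in $D_c$.

Choose a smooth function $0\le\psi\le1$ which equals 1 on $[2W/\ell,W-2W/\ell]$, vanishes outside $[W/\ell,W-W/\ell]$, and has $|\psi'|\le2\ell/W$. Let $E_c$ be the minimum of

$$H-gM_c,\qquad M_c=\sum_{x\in D_c}\psi(v_x)n_x,$$

over normalized states in $\mathcal H_c$. We call $c$ *resonant*, and declare it bad, if $E_c<E-\delta^2$.

**Lemma 4.** *The resonant cells satisfy the hypothesis of Lemma 3.*

*Proof.* Take a set of $m$ cells as in that lemma. Its diameter is at most $Cmb\ll R$. The sets $D_c$ are therefore disjoint, and each lies in every $O_{c'}$. The energy $E_c$ does not involve the potential on $O_c\setminus D_c$. Given the potential outside $\bigcup_cD_c$, the $m$ energies $E_c$ are consequently independent.

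Suppose all $m$ cells are resonant, and let $c_0$ have the largest $E_c$. A minimizer for $E_c$ is a trial state for $H$, so $E\le E_c+g\langle M_c\rangle$. For $c\ne c_0$, the number $u=E_{c_0}+\delta^2-E_c$ thus satisfies

$$\delta^2\le u\le g\langle M_c\rangle\le g. \tag{14}$$

Fix $c_0$ and condition on the potential outside $\bigcup_{c\ne c_0}D_c$. This fixes $E_{c_0}$. The $m-1$ events that (14) holds for some minimizer are then independent.

We bound each of them by a Wegner-type argument [21], varying a sample mean as in [22]. On $D_c$ write $v_x=W\mathcal N(\zeta_x)$, where $\mathcal N$ is the normal distribution function and the $\zeta_x$ are independent standard Gaussians. Their mean $\bar\zeta$ is independent of the differences $\zeta_x-\bar\zeta$, and its density is at most $Cb$.

With these differences fixed, $E_c$ is Lipschitz and nondecreasing in $\bar\zeta$, because $g|\psi'|\le1/2$. Where $\psi(v_x)>0$ we have $dv_x/d\zeta_x\ge cW/\ell$. At almost every $\bar\zeta$ satisfying (14), the Hellmann–Feynman formula therefore gives

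$$-\frac{du}{d\bar\zeta}\ge\frac{cW}\ell\langle M_c\rangle\ge\frac{cW}{g\ell}\,u .$$

Since $u$ is monotone, these values of $\bar\zeta$ have Lebesgue measure at most $(Cg\ell/W)\ln(g/\delta^2)$. Each event has probability at most $Cbg\ell^3/W\le1/\ell$. Summing over $c_0$ finishes the proof. ∎

Let $c$ be nonresonant, and let $\mathbf 1_c$ indicate a particle on a non-edge site of $D_c$. On states supported on configurations with a particle in $D_c$, we claim that

$$H-E\ge\frac g2\mathbf 1_c-o(\delta). \tag{15}$$

Split such a state into its part in $\mathcal H_c$ and the rest. On $\mathcal H_c$ we have $H-E\ge g\mathbf 1_c-\delta^2$. On the rest, $H-E\ge0$ and $\Pi=1$. The two parts are coupled only when a second particle crosses one of the $CR$ boundary bonds of $O_c$, and both configurations of such a hop have $\Pi=1$. Hence

$$H-E\ge g\mathbf 1_c-(g+CR)\Pi-\delta^2 .$$

Adding (13) gives (15).

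We now combine these local bounds. Let $d_1(x,c)$ be the least number of inner bonds on a path from $x$ to $c$, and put

$$a_c(x)=\big(e^{-\kappa d_1(x,c)}-\delta^2\big)_+ .$$

By (11), $d_1\ge b/4$ outside $D_c$, so $a_c$ vanishes there. It changes only across inner bonds, and by at most $2\kappa(a_c+\delta^2)$.

For any family $\mathcal C$ of nonresonant cells, define

$$Y_c=\sum_ia_c(x_i)^2,\qquad Y=\sum_{c\in\mathcal C}Y_c .$$

Let $Y^{\rm in}$ be the part of $Y$ due to particles on non-edge sites. Take $\mathbf p=(1,(\sqrt{Y_c})_{c\in\mathcal C})$. A hop of particle $i$ changes $\sqrt{Y_c}$ by at most $|\Delta a_c(x_i)|$, and each site belongs to nine of the sets $D_c$. Thus

$$\sum_{X'}\big[\,|\Delta\mathbf p|^2+(\Delta Y)^2\big]\le C\kappa^2Y^{\rm in}+o(\delta). \tag{16}$$

Apply (15) to each component $\sqrt{Y_c}$ in (3), and use (5). Since $\sum_cY_c\mathbf 1_c\ge Y^{\rm in}$ and $\kappa^2\ll g$,

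$$H-E\ge\frac g4\,\frac{Y^{\rm in}}{1+Y}-o(\delta). \tag{17}$$

## 5 The $N$ body localization length

Call a normalized antisymmetric state *low* if $\langle H-E\rangle\le\delta$. For moderate interaction, call a site *void* if it lies in a far cell. For strong interaction, call it void if it is a non-edge site of a nonresonant cell. By (12), or by (17) for a single cell, every void site satisfies

$$n_x\le L^3(H-E+\delta). \tag{18}$$

Delete all bonds joining two void sites. A *sector* is the set of configurations with prescribed particle numbers in each of the remaining connected components. The next step is a quantum version of the isolation lemma of [23].

**Lemma 5.** *Outside a further event of probability at most $\frac12e^{-\ell^2/10}$, there is one sector $\mathcal T$ which has weight at least $1-9L^5\delta^{1/2}$ in every low state.*

*Proof.* As a function $e(v)$ of the single variable $v=v_x\in\mathbb R$, the ground state energy is concave, with slope in $[0,1]$. Put $\tau=\delta^{1/4}$. A normalized state with $\langle H-E\rangle\le\delta^{1/2}$ satisfies

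$$e(v\pm\tau)\le e(v)+\delta^{1/2}\pm\tau\langle n_x\rangle .$$

Its density $\langle n_x\rangle$ therefore lies in an interval which does not depend on the state, of length

$$\big[2e(v)-e(v+\tau)-e(v-\tau)+2\delta^{1/2}\big]/\tau .$$

The integral over $v$ of $2e(v)-e(v+\tau)-e(v-\tau)$ is at most $\tau^2$. The mean length is thus at most $(2+1/W)\delta^{1/4}$. By Markov's inequality, all $L^2$ intervals are shorter than $L^{-3}$, except with the stated probability.

Now let $\Phi$ be low, and apply (3) to the indicators of the sectors. Here $\Gamma\le4\sum_{x\text{ void}}n_x$. By (18), the projections of $\Phi$ have total energy at most $9L^5\delta$ above $E$. The sectors whose normalized projection has $\langle H-E\rangle>\delta^{1/2}$ thus have total weight at most $9L^5\delta^{1/2}$.

In any other sector, the number of particles in each component is an integer within $1/L$ of its mean in a fixed ground state. This determines the sector, independently of $\Phi$. ∎

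Choose a reference configuration $X^0\in\mathcal T$. For strong interaction, (13) lets us also require $\Pi(X^0)=0$. In that regime we define a cell to be blocked if it is resonant or contains a particle of $X^0$.

In both regimes, every 5-connected set of blocked cells has diameter at most $Cmb$. For bad cells this follows from Lemma 3. A chain of bad cells is too short to join two particles of $X^0$, which are more than $R$ apart, so the additional blocked cells change only the constant.

A *barrier bond* is an inner bond with both ends in far cells. Its ends are void. Consider a self-avoiding path without barrier bonds. By (11), every stretch of $m$ bonds visits a cell which is not far. The nearby blocked cells form a 5-connected set, so the path has diameter at most $Cmb\le R$. If $d(x,y)$ is the least number of barrier bonds on a path from $x$ to $y$, it follows that

$$d(x,y)\ge\frac{|x-y|}{R+1}-1. \tag{19}$$

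We measure the distance of a configuration from $X^0$ by

$$D(X)=\min_\pi\sum_id\big(x_i,x^0_{\pi(i)}\big),$$

where $\pi$ runs over permutations. This function vanishes on $\mathcal T$. It changes only in hops across barrier bonds, and by at most 1. Define

$$F=D/b\quad(U\le\ell^{40}),\qquad F=\big(\sqrt{1+D+Y}-1\big)/b\quad(U>\ell^{40}),$$

where $Y$ is built from the family of far cells.

The function $Y$ also vanishes on $\mathcal T$. Suppose that $X\in\mathcal T$ has a particle in $D_c$, with $c$ far. Its component contains a particle of $X^0$, which lies outside the 25 unblocked cells around $c$. A self-avoiding path joining the two within the component begins with $m$ bonds inside those cells. By (11), one of these bonds joins two void sites. Such bonds were deleted, which is a contradiction.

Thus $F=0$ on $\mathcal T$, while $0\le F\le L^3$ and $|\Delta F|\le1$ everywhere. For moderate interaction,

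$$\sum_{X'}(\Delta F)^2\le4N_{\rm far}/b^2 .$$

For strong interaction, $\sum_{X'}(\Delta D)^2\le CY^{\rm in}$, and (16) gives

$$\sum_{X'}(\Delta F)^2\le\frac C{b^2}\,\frac{Y^{\rm in}}{1+Y}+o(\delta).$$

By (12) and (17), in both regimes

$$\sum_{X'}(\Delta F)^2\le\tfrac12(H-E+\delta).$$

Let $\Psi$ be any normalized ground state. By (4), the state $\Phi=e^F\Psi/\|e^F\Psi\|$ is low. Lemma 5 then gives $\langle F\rangle_\Phi\le9L^8\delta^{1/2}\le1/4$. By Jensen's inequality,

$$\|e^F\Psi\|^{-2}=\langle e^{-2F}\rangle_\Phi\ge e^{-1/2}.$$

Writing $P$ for probability under $|\Psi|^2$, we conclude that

$$P(D\ge k)\le\begin{cases}2e^{-2k/b},&U\le\ell^{40},\\[2pt]2e^{-2(\sqrt{1+k}-1)/b},&U>\ell^{40}.\end{cases} \tag{20}$$

**Density matrix.** The operator $c_x^\dagger c_y$ connects configurations $X$ and $\tilde X$ which differ by moving one particle from $y$ to $x$. The sums $\sum_id(x_i,y)$ for these two configurations differ by $d(x,y)$. Each differs from the sum for $X^0$ by at most the corresponding value of $D$. Hence $D(X)+D(\tilde X)\ge d(x,y)$, and the Cauchy–Schwarz inequality gives

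$$|\langle c_x^\dagger c_y\rangle|\le2\,P\big(D\ge d(x,y)/2\big)^{1/2}.$$

With (19), (20) and $2(R+1)b^2\le\xi$, this is the second bound in (2).

**Currents.** We use Kohn's idea that an insulating wave function separates into disconnected winding sectors [24]. For each unordered configuration $X$, choose self-avoiding paths from $X^0$ to $X$ which realize $D(X)$. Let $q(X)$ be their net number of crossings of the longitudinal seam, so that $|q|\le NL$. Let $\epsilon\in\{0,\pm1\}$ be the crossing number of a hop $X\to X'$. Since $\langle[H,q]\rangle=0$,

$$|I_l|\le\sum_{X\to X'}|\Psi(X)\Psi(X')|\,|\epsilon-\Delta q| .$$

The paths for $X$, the hop, and the reversed paths for $X'$ form a union of closed paths. Together they use at most $D(X)+D(X')+1$ barrier bonds. If $\epsilon\ne\Delta q$, one of these closed paths winds around the torus, and by (19) it uses at least $L/3R$ barrier bonds. Then $D(X)$ and $D(X')$ are both at least $L/7R$. Therefore

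$$|I_l|\le4N(2NL+1)\,P(D\ge L/7R)\le e^{-(L/\xi)^\alpha}.$$

The transverse current is treated in the same way, with a function $q_2$ in place of $q_1=q$.

For another twist $\phi'$, use the trial state $\exp[i\sum_j(\phi_j'-\phi_j)q_j]\,\Psi$. Its energy differs from $E(\phi)$ only through the same exceptional hops, hence by at most $8N\,P(D\ge L/7R)$.

The discarded disorder events have total probability at most $3\delta^2+\frac12e^{-\ell^2/10}$. This completes the proof of the theorem. ∎

## 6 Conclusions

For any fixed disorder, the ground state of (1) is insulating at every interaction strength, as long as $N\le L^2/(\ln L)^{C_*}$. At moderate interaction, the particles remain confined to the band tail. At strong interaction, they keep each other at a distance, which makes the energies of alternative positions independent and rarely resonant. The two regimes leave no interval of $r_s$ for a metal.

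The result falls short of the thermodynamic limit at fixed filling by a power of $\ln L$. The proof needs tunnelling through one barrier to be weaker than an inverse power of $L$, and it needs the disorder estimates to hold throughout the sample. A metal at sizes beyond $\exp(n_e^{-1/C_*})$, or at higher filling, is not excluded.

The constants are not optimized, and $L_0(W)$ is far beyond numerical sizes. The WBP scaling data were obtained after removing the lower half of the one body spectrum. The theorem concerns the full Hamiltonian and makes no statement about that truncated model.
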